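# Cosmological Cutting Rules at Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cosmological Cutting Rules of Melville and Pajer express unitarity as one identity for each diagram of the perturbative wavefunction. Here we prove cutting rules that need no expansion in the coupling. We construct wavefunction coefficients with complex external energies in the interacting Bunch-Davies state. We show that they are analytic in the lower half-plane, that they reduce on shell to derivatives of the exact wavefunction, and that they obey an exact cutting rule for any number of legs. The theorem covers stable scalar theories with a mode cutoff, including $\lambda\phi^4$ in four-dimensional de Sitter space at any $\lambda>0$. It also covers two-dimensional polynomial interactions with no cutoff, in universes that are asymptotically static in the past. Expanding the exact rule returns every diagrammatic rule, while an example shows that all diagrammatic rules can hold when the exact one fails. As an application, we prove that the exact two-leg cut is positive, and we bound it by the exact power spectrum with an optimal, coupling-independent constant.

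## 1 Introduction

In flat space, unitarity is used in two ways. Cutkosky's rules relate individual diagrams and serve as a computational tool. The optical theorem relates exact amplitudes through a convergent sum, and it is the source of positivity and of bounds that survive at strong coupling.

For the wavefunction of the universe, the first of these is well developed. Building on the Cosmological Optical Theorem [2, 3], Melville and Pajer proved cutting rules for diagrams with any number of loops [1]. Later work treated massive and spinning fields [4], the $i\epsilon$ prescription [5], the role of causality [6], in-in correlators [7], and the connection with flat-space cuts [8]. These results are all perturbative, as are the unitarity bounds of [1, 9]. Melville and Pajer left open the problem of finding a non-perturbative relation whose expansion gives their rules.

Several results come close. Goodhew, Jazayeri and Pajer wrote $U^\dagger U=1$ as a formal identity between Fock matrix elements, and translated it into wavefunction coefficients order by order [2]. Agüí Salcedo, Lee, Melville and Pajer introduced off-shell coefficients in Minkowski space, defined them formally through amputated Green's functions, and located their singularities in perturbation theory [10]. The Cosmological CPT theorem constrains phases non-perturbatively [11]. Exact positivity is known for de Sitter invariant correlators [12], and interacting fields have been constructed on two-dimensional de Sitter space [13]. To our knowledge, an exact counterpart of the rules of [1] has not been established.

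The first obstacle is one of definition. The rules of [1] continue the external energies while holding the internal ones fixed, but an exact wavefunction has no internal lines. We therefore represent external legs by a classical background that appears only in the interactions, as in the generating functional for the S-matrix [14]. A real background preserves the norm of the state. This elementary fact, familiar as the normalization of the Schwinger-Keldysh functional, is what the cutting rules express.

The second obstacle is analytic, and it takes most of our effort. The interactions never switch off in the far past, and they are unbounded operators. We must show that the response to the background exists to all orders, that it can be continued to real energies, and that on shell it reproduces the true wavefunction.

### 1.1 Summary of Results

- For each set $S$ of external legs we construct an exact off-shell wavefunction $\Psi_S[\phi]$. It is holomorphic when the energies lie in the lower half-plane. It extends continuously to real energies, except possibly where a partial energy equals minus an exact excitation energy. In particular it has no singularities at positive energies. On shell it is a field derivative of the exact wavefunction.

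- For $n$ legs we prove the *exact cutting rule* (Theorem 1),
$$
\sum_{S\subseteq\{1,\dots,n\}}\int d\phi\;\Psi_{\overline{S^c}}[\phi]^*\,\Psi_S[\phi]=\delta_{n0}, \tag{1.1}
$$
where the bar sends $\omega\to-\omega^*$. It can also be written as an absolutely convergent sum over cut lines, each weighted by the free power spectrum.

- Let $W[B]$ be the sum of connected diagrams with profile $B$ on the external legs, and let $K$ be the bulk-to-boundary propagator. In perturbation theory (1.1) becomes
$$
\Big\langle \exp\big(W[b+K\phi]+W[b+K\phi]^*\big)\Big\rangle_{\rm free}=1 \tag{1.2}
$$
for every real background $b$. This gives back the rule of [1] for each diagram (Section 4.4). The diagrammatic rules do not imply the exact one (Section 3.2).

- The exact two-leg cut $\mathcal I[b]$ is non-negative. For backgrounds that vanish on the final slice,
$$
0\le \mathcal I[b]\le 4\Big(\int_{-\infty}^{\eta_0}d\eta\,|\mathcal O b|\,\sqrt{\mathcal P(\eta)}\Big)^2, \tag{1.3}
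$$
where $\mathcal O$ is the free wave operator and $\mathcal P$ is the exact power spectrum. The constant 4 is optimal (Theorem 2).

**Notation and conventions.** Primes denote derivatives in conformal time $\eta$, and the wavefunction is evaluated at a finite time $\eta_0$. Space is a periodic box. We expand the canonically normalized field in real Fourier modes $\phi_j$, with conjugate momenta $\pi_j$. Plane waves follow by linearity, in which case the bar also reverses spatial momenta.

For a Banach space $X$, let $\Gamma^\nu(X)$ be the smooth functions $f:(-\infty,\eta_0]\to X$ with
$$
\|f^{(m)}(\eta)\|\le C_m(1+|\eta|)^{\nu-m}\quad\text{for all } m\ge0 .
$$
We write $\omega_S=\sum_{a\in S}\omega_a$. The exact Born average is $\langle F\rangle=\int d\phi\,|\Psi|^2F$. With infinitely many modes, $d\phi$ stands for the Gaussian measure of the reference Fock vacuum.

## 2 Wavefunction Coefficients without Diagrams

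**The Hamiltonian.** We consider $H(\eta)=H_{\rm free}(\eta)+V(\eta)$ on a Fock space $\mathcal H$, with
$$
H_{\rm free}=H_0+\tfrac12\mu(\eta)\sum_j:\!\phi_j^2\!:\,,\qquad H_0=\sum_jk_j\,a_j^\dagger a_j,\qquad V=\sum_\alpha g_\alpha(\eta)\,Q_\alpha . \tag{2.1}
$$
Here $k_j>0$ and $\sum_jk_j^{-2}<\infty$. The $Q_\alpha$ are finitely many Hermitian Wick polynomials with square-summable coefficients. The functions $\mu$ and $g_\alpha$ are real and carry the dependence on the scale factor. The free wave operator is
$$
\mathcal O_jb=b''+\big(k_j^2+\mu(\eta)\big)b . \tag{2.2}
$$
In four-dimensional de Sitter space, $\mu=(m^2-2)/\eta^2$ with $m$ in Hubble units.

Let $\mathcal C$ be the intersection of the domains of all powers of $H_0$. Each $\phi_j$ and $\pi_j$ preserves $\mathcal C$. Wick polynomials as above map $\mathcal C$ into the domain of every power of the number operator. Write $H_\infty$ for $H(-\infty)$. We make three assumptions.

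- **(A1) Early times.** We have $\mu\in\Gamma^{-2}$ and $g_\alpha-g_\alpha(-\infty)\in\Gamma^{-\sigma}$ for some $0<\sigma\le1$.

- **(A2) Stability.** There is a constant $c$ with $H(\eta)+c\ge1$ and the following property. Let $Q$ be $H_0$, $\sum_j:\!\phi_j^2\!:$, one of the $Q_\alpha$, or a repeated commutator of a $Q_\alpha$ with the $\phi_j,\pi_j$. Then
$$
|\langle u|Q|u\rangle|\le C_Q\,\langle u|H(\eta)+c|u\rangle\qquad\text{for all }u\in\mathcal C,\ -\infty\le\eta\le\eta_0 . \tag{2.3}
$$

- **(A3) Self-adjointness.** Each $H(\eta)$, including $H_\infty$, is essentially self-adjoint on $\mathcal C$. The ground state $\Omega_\infty$ of $H_\infty$ is non-degenerate.

None of these requires a small coupling. By (A2), all the $H(\eta)$ have the same space $\mathcal V$ of finite-energy states, with uniformly equivalent norms. Each $Q$ in (A2) is bounded from $\mathcal V$ to its dual $\mathcal V^*$. Since $H_0\le C(H_\infty+c)$, the operators $\phi_j,\pi_j$ are bounded from $\mathcal V$ to $\mathcal H$, and $H_\infty$ has discrete spectrum.

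For $\eta\ll0$, the ground state $\Omega(\eta)$ of $H(\eta)$, its energy and its reduced resolvent depend analytically on the couplings [15]. They therefore differ from their limits by elements of $\Gamma^{-\sigma}$. We subtract from $H(\eta)$ a smooth real function that equals this energy for $\eta\ll0$, which changes only an overall phase. The spectrum of $H_\infty$ is then
$$
\mathcal E=\{0<E_1\le E_2\le\dots\},
$$
the set of exact excitation energies.

**Theories covered.** Given (A1), the other two assumptions hold in the following cases.

1. *Finitely many modes, in any dimension,* with a polynomial potential of degree at least four whose top-degree part is uniformly positive definite. Then (A2) is elementary, and (A3) is Theorems X.28 and XIII.47 of [16]. This includes every quartic potential with $\lambda>0$ in four-dimensional de Sitter space or power-law inflation, with a mode cutoff and the zero mode omitted. Indeed, the coefficient of $\phi^l$ scales as $a^{4-l}$, and $a\propto(-\eta)^{-p}$ with $p\ge1$, so (A1) holds.

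2. *Finitely many modes with time-derivative interactions,* when the top-degree part of $H$ is uniformly positive definite on phase space and the ground state is non-degenerate. Such operators are globally elliptic, which gives (A2) and essential self-adjointness [17].

3. *Two dimensions with no cutoff.* On a circle take $V=\int dx\sum_lg_l(\eta):\!\phi^l\!:$, of even degree at least four, with leading coefficient bounded below by a positive constant. We use the following classical theorem [18]. For a Wick polynomial of even degree with positive constant leading coefficient and bounded real lower coefficient functions, $H_0+V$ is bounded below, is essentially self-adjoint on $\mathcal C$, and has a non-degenerate ground state. Applying the lower bound to $H(\eta)\pm\delta Q$ for small $\delta$ gives (A2), uniformly because the couplings range over a compact set. Here the couplings scale as $a^2$, so the scale factor must approach a positive constant in the past. Its later history is arbitrary.

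Couplings that grow towards the past are allowed if they are frozen before some arbitrarily early time.

**External legs.** A *leg* $a$ consists of a mode $j$, an energy $\omega$ with $\operatorname{Im}\omega\le0$, and a profile $b=e^{i\omega\eta}s(\eta)$ with $s\in\Gamma^0$. Its conjugate $\bar a$ has the same mode, energy $-\omega^*$ and profile $b^*$.

The main example is the bulk-to-boundary propagator,
$$
K_\omega''+(\omega^2+\mu)K_\omega=0,\qquad K_\omega\propto e^{i\omega\eta}\ \text{ as }\eta\to-\infty,\qquad K_\omega(\eta_0)=1 . \tag{2.4}
$$
Appendix B shows that it is a leg, with $s$ continuous in $\omega$ and holomorphic for $\operatorname{Im}\omega<0$. It obeys $K_\omega^*=K_{-\omega^*}$. We omit $\omega=0$ and the isolated imaginary $\omega$ at which the normalization is impossible.

A leg is *on shell* if $b=K_{k_j}$. The free wavefunction and power spectrum are
$$
\Psi^{\rm free}\propto\prod_j e^{\frac i2K'_{k_j}(\eta_0)\phi_j^2},\qquad P_j=\frac1{2\operatorname{Im}K_{k_j}'(\eta_0)} .
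$$

To each leg we attach an operator $A_a$, and to each set $T$ of legs a vertex $V_T$:
$$
A_a(\eta)=i\,(b\,\pi_j-b'\phi_j),\qquad V_\emptyset=V,\qquad V_{T\cup a}=[A_a,V_T]. \tag{2.5}
$$
The order of the commutators does not matter, because $[A_a,A_{a'}]$ is a number. The operator $A_a$ generates the shift $(\phi_j,\pi_j)\to(\phi_j+b,\pi_j+b')$. So $V_T$ is the interaction with the legs in $T$ attached. Since $A_a^\dagger=-A_{\bar a}$, we have $V_T^\dagger=V_{\bar T}$.

**Exact coefficients.** Shift the field inside $V$ by $\sum_a\varepsilon_ab_a$, and take the coefficient of $\prod_{a\in S}\varepsilon_a$ in the Schrödinger equation. This gives
$$
i\Psi_S'=H\Psi_S+\sum_{\emptyset\ne T\subseteq S}V_T\Psi_{S\setminus T},\qquad \Psi_S\in e^{i\omega_S\eta}\,\Gamma^0(\mathcal V). \tag{2.6}
$$
We take (2.6) as the definition of $\Psi_S$, together with the condition that $\Psi\equiv\Psi_\emptyset$ tends to $\Omega_\infty$ in the past. Thus $\Psi$ is the interacting Bunch-Davies state. Only the background has been expanded, and $H$ contains the full interaction.

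We call $S$ *non-resonant* if
$$
-\omega_T\notin\mathcal E\qquad\text{for every non-empty }T\subseteq S. \tag{2.7}
$$
This is automatic if each energy either is positive or has negative imaginary part.

Wherever $\Psi[\phi]\ne0$, we define connected coefficients and their discontinuities by
$$
\Psi_S=\Psi\sum_{\text{partitions of }S}\ \prod_{\text{blocks }B}\psi_B[\phi],\qquad D_S[\phi]=\psi_S[\phi]+\psi_{\bar S}[\phi]^* . \tag{2.8}
$$
In the notation of [1], $D_S=(-i)\operatorname{Disc}[i\psi_S]$. The usual wavefunction coefficients are the values at $\phi=0$. We keep the dependence on $\phi$, because the exact rule integrates over it.

## 3 Two Examples

Before the general proof, we look at two cases that can be solved in closed form. When $\Psi$ has no zeros, the rule (1.1) with one and two legs reads
$$
\langle D_a\rangle=0,\qquad \langle D_{ab}\rangle+\langle D_aD_b\rangle=0 . \tag{3.1}
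$$

### 3.1 Resumming a Mass Insertion

Take one mode in Minkowski space, with $V=\frac12m^2\phi^2$ and $\eta_0=0$. The exact frequency is $E=\sqrt{k^2+m^2}$, and $\Psi\propto e^{-E\phi^2/2}$. For legs $e^{i\omega\eta}$, the solution of (2.6) is
$$
\psi_a=-\frac{m^2\phi}{E+\omega_a},\qquad \psi_{ab}=\frac1{\omega_a+\omega_b}\left[\frac{m^4}{(E+\omega_a)(E+\omega_b)}-m^2\right]. \tag{3.2}
$$
The partial-energy poles have moved from $-k$ to the exact value $-E$. On shell, $\psi_{ab}=k-E$, which is the exact correction to the Gaussian width. The discontinuities are
$$
D_a=-\frac{2Em^2\phi}{E^2-\omega_a^2},\qquad D_{ab}=-\frac{2Em^4}{(E^2-\omega_a^2)(E^2-\omega_b^2)} . \tag{3.3}
$$
Since $\langle\phi^2\rangle=1/2E$, both relations in (3.1) hold. At order $m^4$ the second is the cut of a single exchange diagram. At finite $m$, the cut line carries the exact power spectrum.

### 3.2 A Failure That No Diagram Detects

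Now let one mode evolve freely and receive a pulse at the final time,
$$
V=g\,\delta(\eta-\eta_0)\,\tfrac12(\phi^3\pi+\pi\phi^3),\qquad g>0 .
$$
The vertex is Hermitian, so the cutting rules hold at every order in $g$ (Section 4.4). However, this operator is a well-known example of a symmetric operator with no self-adjoint extension [19].

Across the pulse, the Schrödinger equation is $\partial_g\Psi=-\phi^3\partial_\phi\Psi-\frac32\phi^2\Psi$. Its backward characteristics exist for all $g$, so it has the unique solution
$$
\Psi[\phi]=(1+2g\phi^2)^{-3/4}\;\Psi^{\rm free}\!\left[\frac{\phi}{\sqrt{1+2g\phi^2}}\right]. \tag{3.4}
$$
The argument of $\Psi^{\rm free}$ covers only the interval $\big(-1/\sqrt{2g},\,1/\sqrt{2g}\big)$. Hence
$$
\int d\phi\,|\Psi|^2=\operatorname{erf}\!\Big(\frac1{2\sqrt{gP}}\Big)<1 . \tag{3.5}
$$
The exact rule fails already for $n=0$, by an amount of order $e^{-1/4gP}$. It is therefore not a consequence of the diagrammatic rules, and Hermiticity of the vertices cannot replace the assumptions of Section 2.

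## 4 General Cutting Rules at Finite Coupling

We now state the main result. In parts (b)–(d), all vectors are evaluated at $\eta_0$.

**Theorem 1.** *Assume (A1)–(A3).*

*(a) Existence and analyticity. For every non-resonant $S$, equation (2.6) has a unique solution. For legs $K_{\omega_a}$, the vector $\Psi_S(\eta_0)$ is continuous in the energies on the non-resonant set. It is holomorphic where all $\operatorname{Im}\omega_a<0$.*

*(b) On-shell limit. If $a$ is an on-shell leg in mode $j$ and $S\cup a$ is non-resonant, then*
$$
\Psi_{S\cup a}=\big(\partial_{\phi_j}-iK'_{k_j}(\eta_0)\,\phi_j\big)\Psi_S=\Psi^{\rm free}\,\partial_{\phi_j}\big(\Psi_S/\Psi^{\rm free}\big). \tag{4.1}
$$

*(c) Cutting rule. If the legs $\{1,\dots,n\}$ and their conjugates $\{\bar1,\dots,\bar n\}$ are both non-resonant, then*
$$
\sum_{S\subseteq\{1,\dots,n\}}\big\langle\Psi_{\overline{S^c}}\,\big|\,\Psi_S\big\rangle=\delta_{n0}. \tag{4.2}
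$$

*(d) Sum over cut lines. Let $M_S=\langle\Psi^{\rm free}|\Psi_S\rangle$, and let $J$ denote a set of on-shell legs in modes $j_1,\dots,j_m$. If all $\operatorname{Im}\omega_a<0$, then*
$$
\sum_{S}\ \sum_{m=0}^\infty\frac1{m!}\sum_{j_1,\dots,j_m}P_{j_1}\cdots P_{j_m}\;M^*_{\overline{S^c}\cup J}\;M_{S\cup J}=\delta_{n0}, \tag{4.3}
$$
*and the series converges absolutely.*

Some comments on this statement:

(i) Part (b) identifies the $\Psi_S$ as continuations of the true wavefunction. With finitely many modes, iterating (4.1) shows that $\Psi$ is a Schwartz function. If $\Psi[0]\ne0$, the on-shell values $\psi_S[0]$ are exactly the Taylor coefficients of $\log(\Psi/\Psi^{\rm free})$. More generally, differentiating $\psi_S[\phi]$ adds an on-shell leg.

(ii) If the zeros of $\Psi$ have measure zero, then inserting (2.8) in (4.2) gives, for $n\ge1$,
$$
\Big\langle\sum_{\text{partitions of }\{1,\dots,n\}}\ \prod_{\text{blocks }B}D_B[\phi]\Big\rangle=0 . \tag{4.4}
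$$

(iii) As in [1], the external energies are independent variables. The dynamical content of the rule lies in its dependence on them. Thresholds now sit at minus the exact energies, which in general differ from $-k_j$.

The proof uses two lemmas. The first solves the Schrödinger equation from the infinite past. The second moves a leg to the boundary.

### 4.1 Lemma: Solving from the Infinite Past

We need the following energy estimate, which is proved in Appendix A. Suppose every derivative of $F:(-\infty,\eta_0]\to\mathcal V^*$, including $F$ itself, is integrable. Then $iv'=Hv+F$ has a smooth $\mathcal V$-valued solution with
$$
\|v^{(m)}(\eta)\|_{\mathcal V}\le C_m\int_{-\infty}^\eta d\eta'\sum_{l\le m+1}\|F^{(l)}(\eta')\|_{\mathcal V^*}. \tag{4.5}
$$
The sources in (2.6) are not integrable at real energies. We first reduce them by the standard iteration of adiabatic theory [20].

**Lemma 1.** *(a) The equation $i\Psi'=H\Psi$ has a unique solution in $\Gamma^0(\mathcal V)$ that tends to $\Omega_\infty$. It has norm one.*

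*(b) Let $\operatorname{Im}\omega\le0$ and $-\omega\notin\mathcal E$. For every $f\in\Gamma^0(\mathcal V^*)$, the equation*
$$
iu'=(H+\omega)u+f \tag{4.6}
$$
*has a unique solution $u\in\Gamma^0(\mathcal V)$. It depends continuously on $(\omega,f)$, and holomorphically for $\operatorname{Im}\omega<0$.*

**Proof.** We begin with (b). For $\eta\ll0$, a Neumann series about $H_\infty$ shows that $R=(H+\omega)^{-1}$ exists. It obeys the $\Gamma^0$ bounds as a map from $\mathcal V^*$ to $\mathcal V$.

*Uniqueness.* Let $\zeta$ solve the homogeneous equation, with $\zeta'\to0$ in $\mathcal H$ as $\eta\to-\infty$. Then $\zeta=iR\zeta'\to0$. The vector $e^{i\omega\eta}\zeta$ solves the Schrödinger equation, so its norm is constant. As $|e^{i\omega\eta}|$ is bounded in the past, that norm is zero.

*Existence.* Let $\chi$ be a smooth function equal to one for $\eta\ll0$ and supported where $R$ exists. Given a source $r\in\Gamma^{-\ell}$, set $u_1=-\chi Rr\in\Gamma^{-\ell}$. Then
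$$
iu_1'-(H+\omega)u_1-r=iu_1'-(1-\chi)r\ \in\ \Gamma^{-\ell-1}.
$$
Each such step improves the decay of the source by one power. After $\ell\ge2$ steps, it remains to solve (4.6) with a source $r\in\Gamma^{-\ell}$.

Apply (4.5) to $F=e^{i\omega\eta}r$, and use that $|e^{i\omega\eta}|$ is non-decreasing in $\eta$. This gives a remainder $e^{-i\omega\eta}v$ all of whose derivatives are $O(|\eta|^{1-\ell})$. By uniqueness, the resulting solution $u$ does not depend on $\ell$. Taking $\ell>m$ shows that $u^{(m)}=O(|\eta|^{-m})$, so $u\in\Gamma^0$.

*Dependence on $\omega$.* All the bounds above are locally uniform in $\omega$. At fixed $f$, the difference $u_\omega-u_{\tilde\omega}$ solves (4.6) with source $(\omega-\tilde\omega)u_{\tilde\omega}$. This gives continuity up to the real axis, and complex differentiability below it.

For (a), start from $u=\chi\Omega(\eta)$. Its residual $r=iu'-Hu$ lies in $\Gamma^{-1-\sigma}$. Given a residual $r\in\Gamma^{-\ell}$ with $\ell>1$, add to $u$ the correction
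$$
\chi\,(\alpha\Omega+R_\perp r),\qquad \alpha=i\int_{-\infty}^\eta\langle\Omega|r\rangle\,d\eta'\ \in\Gamma^{1-\ell}.
$$
Here $R_\perp$ is the reduced resolvent, $HR_\perp=1-|\Omega\rangle\langle\Omega|$. For $\eta\ll0$ the new residual is $i\alpha\Omega'+i(R_\perp r)'$, which lies in $\Gamma^{-\ell-\sigma}$.

Iterate, and remove the final residual with (4.5). Every correction tends to zero in the past, so the solution tends to $\Omega_\infty$. Conservation of the norm shows that it is unique and normalized. It is therefore independent of the number of steps, and it lies in $\Gamma^0$ as before. ∎

### 4.2 Lemma: Moving a Leg to the Boundary

The next identity is a time-dependent version of the pull-through formula of constructive field theory [18]. Let $a$ be a leg with mode $j$ and profile $b$, let $S\cup a$ be non-resonant, and define
$$
z_S=\Psi_{S\cup a}-A_a\Psi_S .
$$
This is a smooth $\mathcal H$-valued function, because $A_a$ maps $\mathcal V$ to $\mathcal H$.

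**Lemma 2.** *Suppose $z_{S'}=0$ for every proper subset $S'$ of $S$. Then $z_S(\eta)$ lies in the domain of $H(\eta)$, and*
$$
iz_S'=Hz_S-(\mathcal O_jb)\,\phi_j\Psi_S . \tag{4.7}
$$

**Proof.** On $\mathcal C$ we have $[H_{\rm free},\phi_j]=-i\pi_j$ and $[H_{\rm free},\pi_j]=i(k_j^2+\mu)\phi_j$. Hence
$$
iA_a'-[H_{\rm free},A_a]=(\mathcal O_jb)\,\phi_j .
$$
Differentiate $A_a\Psi_S$ using (2.6), and commute $A_a$ to the right using (2.5):
$$
i(A_a\Psi_S)'=HA_a\Psi_S+\sum_{\emptyset\ne T\subseteq S}V_TA_a\Psi_{S\setminus T}+\sum_{T\subseteq S}V_{T\cup a}\Psi_{S\setminus T}+(\mathcal O_jb)\,\phi_j\Psi_S .
$$
This holds when tested against any $u\in\mathcal C$. Indeed, $A_a^\dagger u\in\mathcal C$ is an allowed test vector in (2.6), while $Hu$ and $V_T^\dagger u$ lie in the domain of $A_a^\dagger$.

Now subtract this from (2.6) for $S\cup a$. The terms containing $V_{T\cup a}$ cancel. The terms $V_Tz_{S\setminus T}$ vanish by hypothesis. We are left with
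$$
\langle Hu|z_S\rangle=\big\langle u\,\big|\,iz_S'+(\mathcal O_jb)\,\phi_j\Psi_S\big\rangle\qquad\text{for all }u\in\mathcal C .
$$
The vector on the right belongs to $\mathcal H$. By essential self-adjointness, $z_S$ lies in the domain of $H$ and obeys (4.7). ∎

### 4.3 Proof of the Exact Rules

**Part (a).** Lemma 1(a) gives $\Psi_\emptyset$. For non-empty $S$, write $\Psi_S=e^{i\omega_S\eta}u_S$. By (A1) and (A2), $e^{-i\omega_T\eta}V_T$ is of class $\Gamma^0$ as a map from $\mathcal V$ to $\mathcal V^*$. So (2.6) takes the form (4.6) with $\omega=\omega_S$, and with a source built from the $u_{S\setminus T}$. Induction on $|S|$ and Lemma 1(b) give existence, uniqueness, continuity and holomorphy.

**Part (b).** For an on-shell leg, $\mathcal O_jb=0$. We show that $z_S=0$ by induction on $|S|$. By Lemma 2, $z_S$ solves the homogeneous Schrödinger equation. It has the form $e^{i\omega_{S\cup a}\eta}\zeta$ with $\zeta\in\Gamma^0(\mathcal H)$, so $\zeta'\to0$. Since $-\omega_{S\cup a}\notin\mathcal E$, the uniqueness argument in Lemma 1(b) gives $\zeta=0$. At $\eta_0$ we have $A_a=\partial_{\phi_j}-iK'_{k_j}\phi_j$, which proves (4.1).

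**Part (c).** The case $n=0$ is Lemma 1(a). For $n\ge1$, let $N(\eta)$ be the left-hand side of (4.2) at time $\eta$. Differentiate it using (2.6). The terms containing $H$ cancel within each inner product. The remaining terms are labelled by splittings of the legs into three disjoint sets $L,T,R$ with $T\ne\emptyset$:
$$
N'=i\sum_{L,T,R}\big\langle\Psi_{\bar L}\big|\,V_{\bar T}^\dagger-V_T\,\big|\Psi_R\big\rangle=0 . \tag{4.8}
$$
Thus $N$ is constant. It also equals $e^{i(\omega_1+\dots+\omega_n)\eta}$ times a bounded function. If the total energy has negative imaginary part, letting $\eta\to-\infty$ gives $N=0$.

If the total energy is real, replace each $\omega_a$ by $\omega_a-i\epsilon$ at fixed $s_a$. Then let $\epsilon\to0$, using the continuity in Lemma 1(b).

**Part (d).** For on-shell legs at $\eta_0$, we have $[A_j,A_l^\dagger]=\delta_{jl}/P_j$. So the operators $\sqrt{P_j}A_j$ are annihilation operators, and $\Psi^{\rm free}$ is their vacuum. They are related to the $a_j$ by a Bogoliubov transformation with mixing coefficients $O(1/k_j)$ (Appendix B). These are square-summable, so the new Fock states form an orthonormal basis of $\mathcal H$.

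Adding on-shell legs to $S$ preserves non-resonance. By part (b), the $m$-particle component of $\Psi_S$ in this basis is $\sqrt{P_{j_1}\cdots P_{j_m}/m!}\;M_{S\cup J}$. Parseval's identity turns (4.2) into (4.3), and the Cauchy-Schwarz inequality gives absolute convergence. ∎

### 4.4 Recovering the Diagrammatic Rules

We now expand the same equations (2.6) as formal power series in $V$. To define the time integrals we damp the couplings by the real factor $e^{\epsilon\eta}$, which preserves Hermiticity [5]. The computation (4.8) is algebraic. At each order it therefore holds for any Hermitian vertices and any number of fields, whether or not the theory is stable.

Let $\Delta$ be the Feynman propagator of one mode. Wick's theorem gives
$$
\langle\phi|\,\mathcal Te^{i\int\mathcal J\hat\phi}\,|0\rangle=\Psi^{\rm free}\exp\Big(i\phi\!\int\!\mathcal JK-\tfrac12\!\iint\!\mathcal J\,(\Delta-PKK)\,\mathcal J\Big). \tag{4.9}
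$$
The combination $\Delta-PKK$ equals $-iG$, where $G$ is the bulk-to-bulk propagator of [1]. Vertices containing $\pi$ simply place time derivatives on the lines.

It follows that the Dyson series for the shifted interaction is $\Psi^{\rm free}\exp W[b+K\phi]$. In particular, $\psi_S[0]$ is the usual sum of connected diagrams with the profiles $b_a$ on the external legs. The rules (4.2), taken for all $n$, are the Taylor coefficients in $b$ of (1.2).

To isolate one connected diagram $\mathcal G$, give each of its lines a separate field and each vertex a separate real coupling. In (1.2), take the term that is linear in every coupling and in the background of every external line.

Each internal field now appears exactly twice. Its two ends are joined either by a bulk propagator within one connected factor, or by the Gaussian average over $\phi$. In the second case both ends run to the boundary and the line contributes $P$, so the line is cut. Each connected piece that remains comes either from $W$ or from $W^*$. Summing over these choices gives
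$$
\sum_{X\subseteq\text{internal lines}}\ \prod_{e\in X}P_e\prod_{\substack{\text{components}\\ \text{of }\mathcal G\setminus X}}\big(\psi+\bar\psi\big)=0, \tag{4.10}
$$
with internal and cut modes summed over. Here $\bar\psi$ is obtained by sending $\omega\to-\omega^*$ on the original external legs only, and then complex conjugating. Thus $\psi+\bar\psi=(-i)\operatorname{Disc}[i\psi]$, with internal and cut lines as spectators. Equation (4.10) is the general cutting rule of Section 4 of [1].

## 5 Unitarity Bounds beyond Perturbation Theory

The one-loop rules of [1] have no evident sign, because the cuts that open a loop appear alongside the cuts that split the diagram. In the exact rule, the former belong to the Born average of the two-leg discontinuity. This leaves a square on the other side.

Let $b$ be a real function that is a finite linear combination of legs in mode $j$, each with $\operatorname{Im}\omega<0$. Define $\Psi_b$ and $\Psi_{bb}$ by linearity. They depend only on the function $b$, since they are the unique solutions that vanish in the past. We define the *exact two-leg cut* and the exact power spectrum by
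$$
\mathcal I[b]=-\langle D_{bb}\rangle=-2\operatorname{Re}\langle\psi_{bb}\rangle,\qquad \mathcal P_j(\eta)=\|\phi_j\Psi(\eta)\|^2 .
$$

**Theorem 2.** *Assume (A1)–(A3). For any functions $f_r[\phi]$ that are orthonormal in the Born average,*
$$
\mathcal I[b]\ \ge\ \langle D_b^2\rangle\ \ge\ \sum_r\big|\langle f_r^*D_b\rangle\big|^2 . \tag{5.1}
$$
*If $b(\eta_0)=0$, then also*
$$
\mathcal I[b]\ \le\ 4\Big(\int_{-\infty}^{\eta_0}d\eta\,|\mathcal O_jb|\,\sqrt{\mathcal P_j(\eta)}\Big)^2 . \tag{5.2}
$$
*The constant 4 cannot be lowered.*

**Proof.** Let $Z$ be the set where $\Psi[\phi]=0$. Outside $Z$ we have $\psi_{bb}=\Psi_{bb}/\Psi-\psi_b^2$, and $|\Psi|^2\psi_{bb}$ is integrable. The rule (4.2) with two legs says that $\operatorname{Re}\langle\Psi|\Psi_{bb}\rangle=-\|\Psi_b\|^2$. Therefore
$$
\mathcal I[b]=2\|\Psi_b\|^2+2\operatorname{Re}\langle\psi_b^2\rangle=\big\langle(2\operatorname{Re}\psi_b)^2\big\rangle+2\int_Zd\phi\,|\Psi_b|^2 . \tag{5.3}
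$$
Since $D_b=2\operatorname{Re}\psi_b$, this gives the first inequality in (5.1). The second is Bessel's inequality.

For the upper bound, apply Lemma 2 with $S=\emptyset$ to $z=\Psi_b-A_b\Psi$. It gives
$$
\frac{d}{d\eta}\|z\|^2\le2\|z\|\,|\mathcal O_jb|\sqrt{\mathcal P_j}.
$$
As $z$ vanishes in the past, $\|z(\eta_0)\|\le\int|\mathcal O_jb|\sqrt{\mathcal P_j}\,d\eta$.

When $b(\eta_0)=0$, we have $\Psi_b=z-ib'\phi_j\Psi$ at $\eta_0$. So $\operatorname{Re}\psi_b=\operatorname{Re}(z/\Psi)$ outside $Z$, and $\Psi_b=z$ on $Z$. Equation (5.3) then gives $\mathcal I[b]\le4\|z(\eta_0)\|^2$, which proves (5.2).

For optimality, use the model of Section 3.1 with $E=3k/2$. Let $\mathcal J\ge0$ be a narrow smooth bump, symmetric about $\eta=-\pi/k$. Let $b$ be the retarded solution of $\mathcal Ob=\mathcal J$. It vanishes at early times, so it is an allowed leg. By symmetry, $b(0)=-k^{-1}\int\mathcal J\sin k\eta\,d\eta=0$.

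Solving (4.7) gives $z(0)=i\phi\Psi\int\mathcal Je^{iE\eta}d\eta$, and hence
$$
\mathcal I[b]=4\,\mathcal P\Big(\int\mathcal J\sin E\eta\,d\eta\Big)^2 .
$$
At the centre of the bump, $\sin E\eta=1$. The ratio of the two sides of (5.2) therefore tends to one as the bump narrows. ∎

**Perturbative unitarity.** The coupling, the cutoff and the volume enter the right-hand side of (5.2) only through the power spectrum. A convenient background is $b=\operatorname{Im}K_\omega$, for which $\mathcal O_jb=\operatorname{Im}[(k_j^2-\omega^2)K_\omega]$.

At leading order in a cubic vertex, $D_b$ is quadratic in $\phi$ and has zero mean. Its variance is the two-line cut of [1],
$$
\mathcal I[b]\simeq\frac12\sum_{l,l'}P_lP_{l'}\,\big(2\operatorname{Re}\psi_3^{\rm tree}(b,k_l,k_{l'})\big)^2 . \tag{5.4}
$$
Suppose this exceeds the right-hand side of (5.2) evaluated with the free power spectrum. Then either the cut or the power spectrum must depart from its leading-order value, by an amount that (5.2) quantifies. The criterion in [1] compares a loop with a tree. Here the comparison rests on an inequality between exact quantities.

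**Physical interpretation.** The function $D_b[\phi]$ is the first-order change of $\log|\Psi[\phi]|^2$ caused by the background. Thus $\langle fD_b\rangle$ is the linear response of the observable $\langle f\rangle$. When $Z$ has measure zero, $\mathcal I[b]$ is the Fisher information that the final field configuration holds about the background.

In this language, the connected rules (4.4) are Bartlett's identities [21], and (5.1) is the Cramér-Rao bound. The step $\mathcal I\le4\|z\|^2$ is the comparison of classical and quantum Fisher information [22].

## 6 Discussion

We have constructed off-shell wavefunction coefficients at arbitrary coupling in the interacting Bunch-Davies state, and shown that they obey exact cutting rules. For the theories of Section 2, this answers the question raised in [1]. The exact rules reproduce the diagrammatic ones, they detect violations of unitarity that every diagram misses, and they yield positivity and a sharp bound.

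Several questions remain open.

- **Removing the regulators.** In four dimensions our theorem needs a box and a mode cutoff. The inequalities of Theorem 2 have constants independent of both, so they pass to any limit in which the quantities involved converge. We have not constructed such a limit. Renormalizing the Born average raises issues of its own [23].

- **Summability.** The reduction in Section 4.4 is an identity of formal power series. We have not proved that those series are asymptotic to the exact coefficients, or that they are Borel summable.

- **Inflationary effective theories.** Their interactions grow towards the past and need not be stable. They are covered only after being stabilized, cut off, and frozen at early times. The exact theorem is also restricted to scalars at a finite final time.

- **Dispersion relations.** Theorem 1 supplies analyticity and Theorem 2 supplies positivity. Combining them with the sum rules of [10] could give positivity bounds for the wavefunction, once its growth at large energy is controlled.

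## A The Energy Estimate

We prove (4.5) by the Galerkin method [24]. Suppose first that $F$ vanishes for $\eta\ll0$. Let $\Pi$ project onto finitely many eigenvectors of $H_\infty$, and solve $iv'=\Pi(Hv+F)$ with $v=0$ at early times. The derivative $v_m=v^{(m)}$ obeys
$$
iv_m'=\Pi(Hv_m+F_m),\qquad F_m=F^{(m)}+\sum_{l=1}^m\binom ml H^{(l)}v_{m-l}.
$$
This equation implies $\operatorname{Re}\langle v_m'|Hv_m+F_m\rangle=0$. Hence
$$
\frac{d}{d\eta}\Big[\langle v_m|H+c|v_m\rangle+2\operatorname{Re}\langle v_m|F_m\rangle\Big]=\langle v_m|H'|v_m\rangle+2\operatorname{Re}\langle v_m|F_m'\rangle+2c\operatorname{Im}\langle v_m|F_m\rangle. \tag{A.1}
$$
Define
$$
X(\eta)=\sup_{\eta'\le\eta}\|v_m(\eta')\|_{\mathcal V},\qquad Y(\eta)=\int_{-\infty}^\eta\sum_{l\le m+1}\|F^{(l)}\|_{\mathcal V^*},\qquad h=\sum_{l=1}^{m+1}\|H^{(l)}\|_{\mathcal V\to\mathcal V^*}.
$$
By (A1), $h$ is bounded and integrable.

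Assume (4.5) for derivatives of order below $m$. Then both $\|F_m(\eta)\|$ and $\int^\eta\|F_m\|$ are at most $CY(\eta)$. The only term in $F_m'$ that contains $v_m$ is $mH'v_m$, and the norms of the other terms integrate to at most $CY$. Integrating (A.1) therefore gives
$$
X^2\le C\Big(XY+\int_{-\infty}^\eta hX^2\Big),\qquad\text{and so}\qquad X^2\le C'\Big(Y^2+\int_{-\infty}^\eta hX^2\Big).
$$
Since $Y$ is non-decreasing, Gronwall's inequality gives $X\le C_mY$. The constant does not depend on $\Pi$, or on the time at which $F$ starts.

Now let $\Pi\to1$ and pass to a subsequence along which every $v_m$ converges weakly-$*$. The limit solves $iv'=Hv+F$ and obeys the same bounds, so it is smooth.

For general $F$, cut it off smoothly before a time that tends to $-\infty$. By (4.5) the corresponding solutions and all their derivatives form Cauchy sequences. Their limit is the required solution.

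## B Off-Shell Propagators

For $\operatorname{Im}\omega\le0$ and $\omega\ne0$, the function $e^{i\omega\eta}s(\eta)$ solves the equation in (2.4) if
$$
s(\eta)=1-\int_{-\infty}^\eta d\eta'\,\frac{1-e^{-2i\omega(\eta-\eta')}}{2i\omega}\,\mu(\eta')\,s(\eta'). \tag{B.1}
$$
The kernel is bounded by $1/|\omega|$, and $\mu$ is integrable. Iteration therefore gives a unique bounded solution, continuous in $\omega$ and holomorphic for $\operatorname{Im}\omega<0$. Uniqueness gives $K_\omega^*=K_{-\omega^*}$.

Differentiating (B.1) and integrating by parts,
$$
s^{(m+1)}=-\int_{-\infty}^\eta e^{-2i\omega(\eta-\eta')}(\mu s)^{(m)}d\eta'=-\frac{(\mu s)^{(m)}}{2i\omega}+\frac1{2i\omega}\int_{-\infty}^\eta e^{-2i\omega(\eta-\eta')}(\mu s)^{(m+1)}d\eta' .
$$
Suppose $s^{(l)}=O(|\eta|^{-l-1})$ for $1\le l\le m$. The first expression gives $s^{(m+1)}=O(|\eta|^{-m-1})$, and the second then improves this to $O(|\eta|^{-m-2})$. So $s-1\in\Gamma^{-1}$, locally uniformly in $\omega$. Together with the regularity in $\omega$ on compact time intervals, this makes $s$ continuous and holomorphic as a $\Gamma^0$-valued function.

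For real $\omega$, the Wronskian with the conjugate solution is non-zero, so $s(\eta_0)\ne0$. For $\operatorname{Im}\omega<0$, a zero of $s(\eta_0)$ makes $\omega^2$ an eigenvalue of a self-adjoint Dirichlet problem. Such zeros are therefore imaginary, and they are isolated by holomorphy.

Finally, for large real $\omega=k$ we have $s=1+O(1/k)$ and $s'=O(1)$. Hence $K_k'(\eta_0)=ik+O(1)$ and $P=O(1/k)$. The coefficient of $a^\dagger$ in $\sqrt PA$ is $-\sqrt{P/2k}\,(k+iK_k')$, which is $O(1/k)$, as used in Section 4.3.
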